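# Gradient-flowed operator product expansion of the Adler function at dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract**

The gradient-flowed operator product expansion (OPE) of Beneke and Takaura removes the gluon-condensate renormalon from the Adler function and leaves errors of order $t\Lambda^6/Q^4$ and $\Lambda^6/Q^6$. We extend it through dimension six in three-flavour QCD. Under the usual assumption of OPE consistency, the $u=3$ renormalon then cancels as well, and the power remainder is of order $\Lambda^8$. We obtain the dimension-six terms explicitly at leading order. This requires the three-loop vacuum expectation values of flowed four-quark operators, the two-loop flowed three-gluon condensate, and the one-loop three-gluon term of the action density, which we calculate analytically. At large $n_f$ the double and the simple pole at $u=3$ cancel exactly. We also show that the action density and its first five flow-time derivatives determine all chirally invariant condensates through dimension six, so that in principle this single observable removes the entire $u=3$ singularity of full QCD. The extension supplies the gradient-flowed form of the leading unsuppressed power correction to the hadronic tau width.

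## 1 Introduction

In the OPE of QCD correlation functions [1], the $\overline{\rm MS}$ short-distance coefficients have infrared (IR) renormalons whose ambiguities are as large as the condensates themselves [2]. Beneke and Takaura [3, 4] resolved this for the leading power correction to the Adler function $D=(1+\Delta_D)/(4\pi^2)$. They traded the gluon condensate for the action density $E(t)$ of the gradient flow [5] and found

$$
1+\Delta_D=C_1+\frac{r}{Q^4}\left(\frac{E(t)}{\pi^2}-\frac{Y_1}{t^2}\right)+\mathcal O\!\left(\frac{t\Lambda^6}{Q^4},\frac{\Lambda^6}{Q^6}\right),\qquad r=\frac{C_{FF}}{Y_{FF}} . \tag{1.1}
$$

Here $C_1$ and $C_{FF}$ are the coefficients of the unit operator and of the gluon condensate in the Adler function. $Y_1$ and $Y_{FF}$ are the corresponding coefficients in $E(t)/\pi^2$. The Borel singularity at $u=2$ cancels. In contrast to other subtraction schemes [6], no knowledge of its form or normalization is needed.

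The remainder in (1.1) is not negligible. At $Q=m_\tau$ the conventional estimate of the dimension-six term exceeds the third-order uncertainty quoted in ref. [3]. In the hadronic tau width the gluon condensate is suppressed by $\alpha_s^2$, and dimension six gives the first unsuppressed power correction [7]. Ref. [3] examined this order in a model with one operator and unspecified coefficients, and left the QCD case open.

Several ingredients are known. The idea of flowed Wilson coefficients goes back to refs. [8, 9], and the recent review [10] formulates it for a general basis. The applications to the current correlator in refs. [9, 10] stop at dimension four. Crosas and Stoffer [11] have matched flowed dimension-six operators at one loop. The subtraction of the $u=3$ renormalon, however, requires their mixing with the unit operator, which in massless QCD starts at two loops for the three-gluon operator and at three loops for four-quark operators. It also requires the $\mathcal O(t)$ term of $E(t)$. The exponents of the $u=3$ singularity were studied in ref. [12], and the renormalons of $E(t)$ at large $\beta_0$ in ref. [13].

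In this paper we compute the missing quantities and obtain the dimension-six counterpart of (1.1), eqs. (2.13)–(2.15). We also show that the flowed quark operators anticipated in ref. [3] are not needed in principle for the renormalon cancellation. Like that work, we assume that the standard OPE is consistent, in the sense stated in sec. 2.3. The loop results do not depend on this assumption.

Sec. 2 constructs the expansion and checks it at large $n_f$. Secs. 3 and 4 discuss the Adler function at $Q=m_\tau$ and the tau width. Sec. 5 treats subtraction with the action density alone. We conclude in sec. 6. The loop calculations are in the appendices.

## 2 Renormalon subtraction and gradient-flowed OPE at dimension six

### 2.1 Adler function

We consider the current $\bar u\gamma_\mu d$ in QCD with $N_c=3$, three massless flavours and an $SU(3)_V$-invariant vacuum. We use Euclidean notation with Hermitian generators, $D_\mu=\partial_\mu-igA^a_\mu T^a$, and set $a=\alpha_s(\mu)/\pi$. With $J^a_\mu=\bar q\gamma_\mu T^aq$, summed over flavours, the gluon equation of motion is

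$$
(D_\nu F_{\nu\mu})^a=-igJ^a_\mu . \tag{2.1}
$$

The scale-invariant version of $aF^a_{\mu\nu}F^a_{\mu\nu}$ is denoted by $O_F$.

Up to Fierz identities, total derivatives and equations of motion, there are five chirally invariant scalar operators of dimension six:

$$
\begin{aligned}
V_8&=(\bar q\gamma_\mu T^aq)^2, & A_8&=(\bar q\gamma_\mu\gamma_5T^aq)^2, & O_G&=g^3f^{abc}F^a_{\mu\nu}F^b_{\nu\rho}F^c_{\rho\mu},\\
V_1&=(\bar q\gamma_\mu q)^2, & A_1&=(\bar q\gamma_\mu\gamma_5q)^2 .
\end{aligned}\tag{2.2}
$$

We also use

$$
O_V=(\bar u\gamma_\mu T^ad)(\bar d\gamma_\mu T^au),\qquad O_A=(\bar u\gamma_\mu\gamma_5T^ad)(\bar d\gamma_\mu\gamma_5T^au). \tag{2.3}
$$

In the symmetric vacuum, $\langle O_V+O_A\rangle$ is a linear combination of the condensates (2.2), and only these enter the $V+A$ correlator. The $V-A$ correlator contains $O_V-O_A$ and its colour-singlet analogue. These two are chiral order parameters and cannot mix with operators of lower dimension [12].

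The leading dimension-six term of the vector correlator is [1, 7]

$$
\Pi^{(6)}=-\frac{8\pi^2a}{Q^6}\Big\langle O_A+\frac19(\bar u\gamma_\mu T^au+\bar d\gamma_\mu T^ad)J^a_\mu\Big\rangle , \tag{2.4}
$$

and the $\mathcal O(a^0)$ coefficient of $O_G$ vanishes [14]. By flavour symmetry, the second term in the bracket equals $\frac{2}{9n_f}\langle V_8\rangle$. Since $D=-Q^2\,d\Pi/dQ^2$,

$$
1+\Delta_D=C_1+\frac{C_{FF}}{Q^4}\langle O_F\rangle-\frac{96\pi^4a}{Q^6}\Big\langle O_A+\frac{2}{27}V_8\Big\rangle+\mathcal O\!\left(\frac{a^2O_{4q}}{Q^6},\frac{aO_G}{Q^6},\frac{\Lambda^8}{Q^8}\right). \tag{2.5}
$$

Here $O_{4q}$ stands for any four-quark condensate. For the axial current, $O_A$ is replaced by $O_V$.

### 2.2 Gradient-flowed dimension-six condensates

The flowed fields obey $\partial_tB_\mu=D_\nu G_{\nu\mu}$ and $\partial_t\chi=D^2\chi$ [5]. We write $\widetilde O(t)$ for the vacuum expectation value of the operator $O$ built from these fields. The renormalization scheme for $\chi$, for instance the ringed scheme [15], does not affect the orders given below. We need three small flow-time expansions.

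**Four-quark operators.** Appendix A gives

$$
\widetilde O_i(t)=x_i\,\frac{\mathcal N a}{96\pi^4t^3}+\langle O_i\rangle+\mathcal O\!\left(\frac{a^2}{t^3},\frac{aO_F}{t},aO_{4q},aO_G,t\Lambda^8\right) \tag{2.6}
$$

with the following factors.

| $O_i$ | $V_8$ | $A_8$ | $V_1,\ A_1$ | $O_V,\ O_A$ |
|---|---|---|---|---|
| $x_i$ | $-17/2$ | $1/2$ | $-3$ | $1/6$ |

The constant is

$$
\begin{aligned}
\mathcal N&=\frac{166}{3}\ln2-48\ln3+6\sqrt3\ln(2+\sqrt3)+\frac23\mathsf C+2K\approx0.1926,\\
K&=\int_0^1\frac{dy}{2-y^2}\ln\frac{(4-y^2)^2}{4(3-y^2)}\approx0.1375,
\end{aligned}\tag{2.7}
$$

where $\mathsf C$ is Catalan's constant.

**Action density.** For $E=\langle\frac{g^2}{4}G^a_{\mu\nu}G^a_{\mu\nu}\rangle$, appendix B gives

$$
\frac{E(t)}{\pi^2}=\frac{Y_1}{t^2}+Y_{FF}\langle O_F\rangle+t\Big\langle16\pi^2a^2V_8-\frac{a}{80\pi^2}O_G\Big\rangle+\mathcal O\big(ta^3O_{4q},\,ta^2O_G,\,t^2\Lambda^8\big). \tag{2.8}
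$$

**Three-gluon operator.** Appendix C gives

$$
\widetilde O_G(t)=-\frac{9(4+3\ln3)}{16}\frac{a^2}{t^3}-\frac{27\pi^2a}{2t}\langle O_F\rangle+\langle O_G\rangle+\mathcal O\!\left(\frac{a^3}{t^3},\frac{a^2O_F}{t},aO_G,a^3O_{4q},t\Lambda^8\right). \tag{2.9}
$$

To our knowledge, the $1/t^3$ terms and the $O_G$ term of (2.8) are new. The $1/t$ term of (2.9) is a one-loop mixing of the kind determined in ref. [11]. We rederive it in our conventions.

### 2.3 Renormalon subtraction and gradient-flowed OPE

Collect all operators of dimension at most six, including the unit operator, in a column $\vec O$. Let $\vec\Phi$ consist of $1$ and enough flowed condensates to have the same length. Then

$$
1+\Delta_D=C\langle\vec O\rangle+\mathcal O(\Lambda^8),\qquad\vec\Phi=\zeta\langle\vec O\rangle+\mathcal O(\Lambda^8). \tag{2.10}
$$

Power remainders are understood up to powers of $a$. If $\zeta$ is invertible, then $1+\Delta_D=\widetilde C\vec\Phi+\mathcal O(\Lambda^8)$ with $\widetilde C=C\zeta^{-1}$ [8–10].

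Denote Borel sums above and below the positive axis by $\pm$. *Consistency of the OPE* means that a change of prescription is compensated by a redefinition $\vec O^{\,-}=S\vec O^{\,+}$, which adds to each operator lower-dimensional ones times powers of $\Lambda$. The matrix $S$ is the same in every expansion:

$$
C^+=C^-S+R_C,\qquad\zeta^+=\zeta^-S+R_\zeta . \tag{2.11}
$$

The terms $R$ are the ambiguities tied to operators of dimension eight and higher, so $R\langle\vec O\rangle=\mathcal O(\Lambda^8)$. Eq. (2.11) is the multi-operator form of the relations with constants $K,H,G$ used in sec. 5 of ref. [3].

Lateral Borel summation respects products. Hence $\widetilde C^+\zeta^+=\widetilde C^-\zeta^-S+R_C=\widetilde C^-(\zeta^+-R_\zeta)+R_C$, which gives

$$
\widetilde C^+-\widetilde C^-=\big(R_C-\widetilde C^-R_\zeta\big)(\zeta^+)^{-1}. \tag{2.12}
$$

The matrix $S$ has dropped out. All renormalons tied to operators of dimension four and six therefore cancel in each component of $\widetilde C$, for arbitrary operator mixing. They comprise $u=2,3$ in the unit-operator series and $u=1$ in the gluon-condensate coefficients. The right-hand side of (2.12), applied to $\vec\Phi$, is $\mathcal O(\Lambda^8)$.

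Now take for $\vec\Phi$ the flowed version of each operator, with $E/\pi^2$ in place of $O_F$. Then $\zeta=1+\mathcal O(a)$ is invertible. We solve (2.8) for $\langle O_F\rangle$, insert it into (2.5), and eliminate the dimension-six condensates with (2.6) and (2.9). With $r=2\pi^2/3+\mathcal O(a)$ and $Y_1=3a/(4\pi^2)+\mathcal O(a^2)$, this yields our main formula,

$$
\begin{aligned}
1+\Delta_D={}&\left(C_1-\frac{rY_1}{t^2Q^4}-\Sigma_6\right)+\frac{\hat r}{Q^4}\frac{E(t)}{\pi^2}-\frac{96\pi^4a}{Q^6}\left(\widetilde O_A(t)+\frac2{27}\widetilde V_8(t)\right)\\
&-\frac{t}{Q^4}\left(\frac{32\pi^4a^2}{3}\widetilde V_8(t)-\frac{a}{120}\widetilde O_G(t)\right)+\dots ,
\end{aligned}\tag{2.13}
$$

where

$$
\hat r=r+\frac{9\pi^2}{80}a^2, \tag{2.14}
$$

$$
\Sigma_6=\frac{25\,\mathcal N}{54}\frac{a^2}{(tQ^2)^3}+\left(\frac{17\,\mathcal N}{18}+\frac{42-9\ln3}{640}\right)\frac{a^3}{(tQ^2)^2}\approx\frac{0.0892\,a^2}{(tQ^2)^3}+\frac{0.232\,a^3}{(tQ^2)^2}. \tag{2.15}
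$$

The first coefficient follows from $\frac16-\frac2{27}\cdot\frac{17}2=-\frac{25}{54}$. In the second, $\widetilde V_8$ contributes $17\mathcal N/18$, the $1/t^3$ term of $\widetilde O_G$ contributes $-3(4+3\ln3)/640$, and the shift (2.14) contributes $27/320$.

The dots in (2.13) stand for two kinds of terms.

1. Power corrections of order $t^2\Lambda^8/Q^4$, $t\Lambda^8/Q^6$ and $\Lambda^8/Q^8$.
2. Higher orders in the coefficients. Those proportional to $1/Q^4$ are $a^4/t^2$, $a^3O_F$, $ta^3O_{4q}$ and $ta^2O_G$. Those proportional to $1/Q^6$ are $a^3/t^3$, $a^2O_F/t$, $a^2O_{4q}$ and $aO_G$.

The $1/Q^4$ terms thus keep the full perturbative accuracy available in ref. [3], and both error terms of (1.1) are now included at leading order.

### 2.4 Illustration in the large-$n_f$ limit

The cancellation can be tested without assuming (2.11). Let $n_f\to-\infty$ at fixed $ba$, where $b=-n_f/6$, and set $\mu=Q$. A bubble chain with momentum $k^2=\tau Q^2$ gives the coupling

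$$
\hat a(\tau)=\frac{1}{b(\ln\tau-\ell)},\qquad\ell=\frac53-\frac1{ba}. \tag{2.16}
$$

Every series then has the form $\int_0^\infty d\tau\,v(\tau)\hat a(\tau)$, with $v\sim\sum_n\tau^nv_n(\ln\tau)$ at small $\tau$. The $v_n$ are polynomials whose coefficients are rational in $a$.

The Borel singularity at $u=n+1$ comes from $\int_0^1d\tau\,\tau^nv_n\hat a$. The difference $v_n(\ln\tau)-v_n(\ell)$ is divisible by $\ln\tau-\ell$, so it integrates to a rational function of $a$, which has no renormalon. Therefore

$$
v_n(\ell)=0\quad\Longrightarrow\quad\text{no singularity at }u=n+1 . \tag{2.17}
$$

For $\tau<1$ the weight of the Adler function is [16]

$$
\begin{aligned}
w(\tau)&=\frac83\left\{\Big(\frac74-\ln\tau\Big)\tau+(1+\tau)\big[{\rm Li}_2(-\tau)+\ln\tau\ln(1+\tau)\big]\right\}\\
&=2\tau+\Big(\frac43\ln\tau-2\Big)\tau^2+\dots
\end{aligned}\tag{2.18}
$$

The logarithm produces the double pole at $u=3$. The flowed series are

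$$
E^{\rm pert}=3Q^4\!\int\! d\tau\,\tau e^{-2tQ^2\tau}\hat a,\qquad\widetilde V_8^{\rm pert}=-\frac{n_f^2Q^6}{96\pi^4}\int\! d\tau\,\tau^2\varphi(tQ^2\tau)^2\,\hat a . \tag{2.19}
$$

The first is known [13]. The second follows from appendix A, where the flowed quark loop $\varphi$ is shown to satisfy

$$
\varphi(z)=-\ln(2z)-\gamma_E+\frac{11}{12}+\mathcal O(z). \tag{2.20}
$$

The unflowed $\overline{\rm MS}$ loop is $\frac53-\ln\tau$. Taking the difference and using (2.1), one finds that the flowed current equals $ZJ^a_\mu$ at leading power, with

$$
Z=1-ba\Big(\ln(2tQ^2)+\gamma_E+\frac34\Big). \tag{2.21}
$$

At this order in $1/n_f$, only diagrams without a hard gluon contribute to the dimension-six coefficient. They give the second term of (2.4) and the one-loop term $4\pi^2a^2\big(\frac1{81}+\frac2{27}\ln\frac{Q^2}{\mu^2}\big)\langle V_8\rangle/Q^6$ of $\Pi$, see ref. [17] and eq. (2.4) of ref. [12]. After the derivative with respect to $Q^2$, the coefficient of $\widetilde V_8$ in (2.13), to all orders in $ba$, becomes

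$$
-\frac{96\pi^4}{Q^6Z^2}\left[\frac{2a}{9n_f}\Big(1-\frac{ba}6\Big)+\frac{a^2tQ^2}{9}\right]. \tag{2.22}
$$

At $\ln\tau=\ell$, the leading term of (2.20) equals $Z/(ba)$, so $n_f^2\varphi^2/Z^2\to36/a^2$. The subtracted series therefore has $v_1=2-2=0$ and

$$
v_2(\ell)=\underbrace{\frac29-\frac4{3ba}}_{\text{Adler function}}\;+\;\underbrace{4tQ^2}_{E}\;+\;\underbrace{\frac4{3ba}-\frac29-4tQ^2}_{\widetilde V_8}=0 . \tag{2.23}
$$

Both poles at $u=3$ cancel for every $t$. No parameter was adjusted, since (2.18), the Wilson coefficient and $\varphi$ come from independent calculations.

## 3 Adler function

We take $Q=m_\tau=1.777$ GeV, $\alpha_s(m_\tau)=0.314$ and the flow times of ref. [3]. The table compares (2.15) with the dimension-four subtraction, which we take from table 1 of that reference.

| $8tQ^2$ | 15 | 20 | 30 |
|---|---|---|---|
| $a^2$ coefficient in (2.15) | 0.0135 | 0.0057 | 0.0017 |
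| $a^3$ coefficient in (2.15) | 0.066 | 0.037 | 0.017 |
| $\Sigma_6$ | $2.0\times10^{-4}$ | $0.9\times10^{-4}$ | $0.3\times10^{-4}$ |
| $rY_1/(tQ^2)^2$ through $a^3$ | 0.034 | 0.021 | 0.010 |

At the orders computed, the new subtraction is less than one per cent of the dimension-four one. It does not spoil the good low-order behaviour found in ref. [3].

The condensates themselves are expected to matter much more. For orientation only, vacuum saturation gives $\langle O_A+\frac2{27}V_8\rangle=\frac{28}{81}\langle\bar uu\rangle^2$ [1]. With $\langle\bar uu\rangle=-(0.272\ {\rm GeV})^3$, this contributes about $-0.004$ to $\Delta_D(m_\tau^2)$. The third-order result of ref. [3] is $0.1358^{+0.0017}_{-0.0033}$.

This estimate is about forty times $\Sigma_6$ at the central flow time. It suggests that the flowed four-quark term in the vector channel is mostly non-perturbative, even if higher orders enlarge $\Sigma_6$ several times. In that respect it would differ from $E(t)$, which is dominated by its $1/t^2$ term.

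We know of no lattice results for the flowed dimension-six condensates and therefore quote no new value of $\Delta_D$. The four-quark ones are one-point functions. They are gauge averages of ${\rm tr}(\Gamma S_t)\,{\rm tr}(\Gamma S_t)$ and ${\rm tr}(\Gamma S_t\Gamma S_t)$, where $S_t$ is the flowed propagator at coincident points, extrapolated to the continuum and chiral limits.

## 4 Hadronic tau decay width

The QCD correction to the $V+A$ width is [7]

$$
\delta_{\rm QCD}=\frac1{2\pi i}\oint_{|x|=1}\frac{dx}{x}\,(1-2x+2x^3-x^4)\,\Delta_D(-m_\tau^2x), \tag{4.1}
$$

with $\Delta_D$ averaged over the vector and axial currents. We use the fixed-order expansion, with $\mu=m_\tau$ and real $t$.

The weight has no $x^2$ term, so the new $1/Q^4$ terms of (2.13) integrate to zero. A factor $1/Q^6$ integrates to $-2/m_\tau^6$. Denoting the result obtained from (1.1) by $\delta^{[4]}_{\rm QCD}$, we find

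$$
\delta_{\rm QCD}=\delta^{[4]}_{\rm QCD}+\frac{25\,\mathcal N}{27}\frac{a^2}{(tm_\tau^2)^3}+\frac{96\pi^4a}{m_\tau^6}\left(\widetilde O_V(t)+\widetilde O_A(t)+\frac4{27}\widetilde V_8(t)\right)+\dots \tag{4.2}
$$

The first unsuppressed power correction is now expressed through unambiguous condensates. The accompanying subtraction is $1.1\times10^{-4}$ at $8tm_\tau^2=20$.

## 5 Subtraction with the action density alone

### 5.1 The $u=3$ renormalon in full QCD

The argument leading to (2.12) uses only the invertibility of $\zeta$. We now show that $\zeta$ is also invertible in the chirally invariant sector for

$$
\vec\Phi=\big(1,\ E,\ \partial_tE,\ \dots,\ \partial_t^5E\big). \tag{5.1}
$$

By the flow equation these derivatives are themselves local flowed condensates. Their small flow-time expansions are the derivatives of (2.8).

Write $\mu\,dO/d\mu=-\frac a4\gamma O$ at one loop. For $(V_8,A_8,V_1,A_1)$ the anomalous dimension is [12, 18]

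$$
\gamma=\begin{pmatrix}-\frac{13}9&5&0&\frac83\\[2pt]\frac{41}9&-9&\frac83&0\\[2pt]\frac83&12&0&0\\[2pt]\frac{44}3&0&0&0\end{pmatrix}. \tag{5.2}
$$

For $O_G$ it is $12N_c=36$ [19]. Set $\mu^2=1/t$ and define $\hat O=(a^2V_8,a^2A_8,a^2V_1,a^2A_1,aO_G)$. Then

$$
t\frac{da}{dt}=\frac a8\big(18a+\mathcal O(a^2)\big),\qquad t\frac{d\hat O}{dt}=\frac a8\big(M+\mathcal O(a)\big)\hat O,\qquad M=\begin{pmatrix}\gamma+36&0\\0&54\end{pmatrix}. \tag{5.3}
$$

The off-diagonal blocks vanish for the following reasons. $O_G$ mixes into four-quark operators at order $a^3$ at the earliest, which is subleading in (5.3). In the other direction, only an $\mathcal O(a^0)$ mixing could contribute. It would come from a product of two quark loops with no virtual gluon, whose overall counterterm is the product of the one-loop counterterms (see also ref. [20]). Each of these is proportional to $D_\nu F_{\nu\mu}$, as explained in appendix A.2, so by (2.1) the product is a four-quark operator.

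Now remove the unit operator and $O_F$ from (2.8) by defining

$$
H_k=\Big(t\frac d{dt}\Big)^k\frac d{dt}\left[\frac{E/\pi^2-Y_1/t^2}{Y_{FF}}\right]=h_k(a)\,\langle\hat O\rangle+\mathcal O(t\Lambda^8),\qquad k=0,\dots,4 . \tag{5.4}
$$

Passing from (5.1) to $1$, the square bracket and the $H_k$ is an invertible triangular transformation. It therefore suffices to show that the five rows $h_k$ are independent.

From (2.8), $h_0=y+\mathcal O(a)$ with

$$
y=\Big(16\pi^2,\ 0,\ 0,\ 0,\ -\frac1{80\pi^2}\Big). \tag{5.5}
$$

Induction with (5.3) gives

$$
h_k=(a/8)^k\,y\,M(M+18)\cdots\big(M+18(k-1)\big)+\mathcal O(a^{k+1}). \tag{5.6}
$$

By row operations, the polynomial in the $k$th row may be replaced by any monic polynomial of degree $k$. Choose $(M-36)^k$ for $k\le3$. For $k=4$ choose the characteristic polynomial of $\gamma+36$, which annihilates the four-quark block. With $e=(1,0,0,0)$, this gives

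$$
\det(h_0,\dots,h_4)=\Big(\frac a8\Big)^{10}\Big[y_1^4\,y_5\,\det(18-\gamma)\,\det(e,e\gamma,e\gamma^2,e\gamma^3)+\mathcal O(a)\Big]. \tag{5.7}
$$

The matrix $18-\gamma$ is strictly diagonally dominant, hence non-singular. Row reduction of the last factor gives

$$
\det(e,e\gamma,e\gamma^2,e\gamma^3)=\det\begin{pmatrix}5&0&\frac83\\-45&\frac{40}3&0\\565&-120&0\end{pmatrix}=-\frac{51200}{9}. \tag{5.8}
$$

Finally, $y_5\ne0$ by the one-loop calculation of appendix B. Thus (5.7) is non-zero, and $\zeta$ is invertible as a matrix of Laurent series in $a$, whatever its unknown higher orders are.

It follows that $E(t)$ determines the gluon condensate and all five condensates (2.2). In particular,

$$
1+\Delta_D^{V+A}=\widetilde C_1+\sum_{k=0}^5\widetilde C_{E,k}\,\partial_t^kE(t)+\mathcal O(\Lambda^8), \tag{5.9}
$$

and by (2.12) no coefficient contains a renormalon tied to dimension four or six. The vector channel differs only by the two order parameters, which require no subtraction.

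The coefficients in (5.9) contain inverse powers of $a$, up to $a^{-5}$, which amplify truncation errors in $Y_1$ and $Y_{FF}$. With the orders known today, (2.13) is the form suited to numerical work.

### 5.2 Higher renormalons at large $n_f$

At large $n_f$ the construction is explicit and extends to every dimension. Write (2.18) as $w=\tau[\mathcal A(\tau)+\mathcal B(\tau)\ln\tau]$, with $\mathcal A$ and $\mathcal B$ analytic at $\tau=0$. Define

$$
e^{2tQ^2\tau}\big[\mathcal A(\tau)+\ell\,\mathcal B(\tau)\big]=\sum_{j\ge0}p_j\tau^j,\qquad p_0=2,\quad p_1=4tQ^2+\frac29-\frac4{3ba}. \tag{5.10}
$$

By (2.19), the series

$$
\Delta_D^{\rm pert}-\frac1{3Q^4}\sum_{j=0}^mp_j\Big(-\frac{\partial_t}{2Q^2}\Big)^jE^{\rm pert}(t) \tag{5.11}
$$

has weight $v=w-\tau e^{-2tQ^2\tau}\sum_{j\le m}p_j\tau^j$. Hence $v_n(\ell)=0$ for all $n\le m+1$, and (5.11) has no singularity at $u=2,\dots,m+2$.

The case $m=0$ is the cancellation verified in ref. [3]. Although $E(t)$ has only simple poles, it cancels the double poles of the Adler function because the $p_j$ are linear in $1/a$.

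## 6 Conclusion

We have extended the gradient-flowed OPE of the Adler function and of the hadronic tau width through dimension six in QCD. Under the same consistency assumption as before, the $u=3$ renormalon cancels and the power remainder falls from $\Lambda^6$ to $\Lambda^8$. Eqs. (2.13)–(2.15) and (4.2) give the new terms at leading order, and the large-$n_f$ limit confirms the cancellation independently. The action density alone already contains enough information to remove the full $u=3$ singularity.

A numerical prediction requires the flowed condensates in (2.13) from the lattice. For the next perturbative order, the $\overline{\rm MS}$ four-quark coefficients [17] and their one-loop matching [11] are available. The main missing inputs are the $a^2/t^3$ and $aO_F/t$ terms of (2.6).

## A Flowed four-quark condensates

### A.1 The flowed quark loop

Let $S_t(x)=\langle\chi(t,x)\bar\chi(t,x)\rangle$ for one flavour in a fixed gauge field. In zero field it vanishes, because the momentum integrand is odd. At order $g^2$, a four-quark condensate is therefore a product of two factors $S_t$, each linear in the field, joined by one gluon propagator.

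We work in Landau gauge and take a transverse plane wave $A_\mu=A^a_\mu T^a$ of momentum $k$. The field enters through the quark propagator and through the flow of $\chi$ and $\bar\chi$, where it carries a factor $e^{-sk^2}$ at flow time $s$. The two flow contributions are equal. Let $p'=p+k$, let $p_\perp$ be the part of $p$ orthogonal to $k$, and write $\int_p=\int d^4p/(2\pi)^4$. Then $S_t=-ig\gamma_\mu A_\mu\,\mathcal F$ with

$$
\mathcal F=\int_p\left\{e^{-t(p^2+p'^2)}\frac{\frac23p_\perp^2-p\cdot p'}{p^2p'^2}+\frac{4p_\perp^2}{3p^2}\int_0^tds\,e^{-sk^2-(t+s)p^2-(t-s)p'^2}\right\}. \tag{A.1}
$$

Set $t=1$ and $z=k^2$. Introduce Schwinger parameters so that the Gaussian is $e^{-\alpha p^2-\beta p'^2}$, and define $\sigma=\alpha+\beta$, $h=\alpha\beta z/\sigma$ and $\mathcal G=\sigma^{-3}e^{-h}$. The Gaussian averages are $p_\perp^2\to3/(2\sigma)$ and $p\cdot p'\to(2-h)/\sigma$, so

$$
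16\pi^2\mathcal F=\int_1^\infty\! d\alpha\int_1^\infty\! d\beta\,(h-1)\,\mathcal G+2\int_0^1\!d\beta\,e^{-(1-\beta)z}\int_{2-\beta}^\infty\! d\alpha\,\mathcal G . \tag{A.2}
$$

Since $\partial_\alpha(\alpha\mathcal G)+\partial_\beta(\beta\mathcal G)=-(1+h)\mathcal G$, the first integral equals $2\iint h\mathcal G-2\int_1^\infty d\alpha\,\mathcal G|_{\beta=1}$. In the variables $x=\alpha/\sigma$ and $\lambda=\alpha\beta/\sigma$, its domain is $\lambda\ge\max(x,1-x)$. Integrating over $x$ gives

$$
2\iint h\,\mathcal G=\frac z3\left[\int_{1/2}^1d\lambda\Big(6\lambda-4\lambda^2-\frac1\lambda\Big)e^{-\lambda z}+\int_1^\infty\frac{d\lambda}\lambda e^{-\lambda z}\right]. \tag{A.3}
$$

In the boundary term and in the second term of (A.2), substitute $\omega=\beta^2/\sigma$. They give densities $-2\omega$ and $\frac1{3\sqrt{2\omega}}-\frac{2\omega}3$, respectively. Their sum is

$$
\int_0^{1/2}\!d\omega\Big(\frac1{3\sqrt{2\omega}}-\frac{8\omega}3\Big)e^{-(1-\omega)z}=-\frac z3\int_0^{1/2}\!d\omega\,\big(\sqrt{2\omega}-4\omega^2\big)e^{-(1-\omega)z}. \tag{A.4}
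$$

It vanishes at $z=0$, as gauge invariance demands. Altogether,

$$
S_t=-\frac{ig\,k^2\varphi(tk^2)}{48\pi^2}\,\gamma_\mu A_\mu,\qquad\varphi(z)=\int_{1/2}^\infty d\lambda\,\rho(\lambda)e^{-\lambda z}, \tag{A.5}
$$

$$
\rho(\lambda)=\begin{cases}4-2\lambda-1/\lambda-\sqrt{2-2\lambda},&\frac12\le\lambda\le1,\\[2pt]1/\lambda,&\lambda\ge1 .\end{cases} \tag{A.6}
$$

Eq. (2.20) follows from $\int_{1/2}^1\rho\,d\lambda=\frac{11}{12}-\ln2$.

### A.2 Contractions

One flavour induces the current $-{\rm tr}(\gamma_\mu T^aS_t)=igk^2\varphi\,A^a_\mu/(24\pi^2)$. Two such loops give

$$
-\frac{3\cdot8\,g^2}{(24\pi^2)^2}\int_kk^2\varphi^2=-\frac{\mathcal Na}{96\pi^4t^3}\equiv-\xi,\qquad\mathcal N=\int_0^\infty dz\,z^2\varphi(z)^2 . \tag{A.7}
$$

This double-trace contraction occurs only in $V_8$, where it has a factor $n_f^2$. Replacing $a$ by $\hat a$ under the integral gives (2.19).

For the single-trace contraction $-{\rm tr}(\Gamma S_t\Gamma S_t)$, use $\gamma_\nu\gamma_\mu\gamma_\nu=-2\gamma_\mu$ and $T^bT^aT^b=-T^a/6$. It equals $-\xi$ for colour singlets and $\xi/6$ for octets, with or without $\gamma_5$. It occurs $n_f$ times in the four-quark operators (2.2) and once in (2.3). This gives the factors $x_i$ in (2.6).

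It remains to justify the error terms there. Mixing into gluonic operators at order $a^0$ could only come from the product of the local expansions of two factors $S_t$. By chirality, such an expansion has an odd number of Dirac matrices and hence odd dimension. Gauge covariance excludes dimension one. At dimension three the Bianchi identity leaves only $\gamma_\mu D_\nu F_{\nu\mu}$. The product thus contains neither $O_F$ nor $O_G$. The same reasoning applies to the divergent part of the unflowed loop.

### A.3 The constant $\mathcal N$

The density $\rho$ is continuous and $\rho(\frac12)=0$, so $z\varphi=\int\rho'e^{-\lambda z}d\lambda$. Hence $\mathcal N=(\rho',\rho')$, where

$$
(f_1,f_2)=\iint d\lambda\,d\lambda'\,\frac{f_1(\lambda)f_2(\lambda')}{\lambda+\lambda'} .
$$

Split $\rho'=m_1+m_2+m_3$. Here $m_1=-2$ and $m_3=(2-2\lambda)^{-1/2}$ are supported on $(\frac12,1)$, and $m_2={\rm sgn}(1-\lambda)/\lambda^2$ on $(\frac12,\infty)$. Use

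$$
\int\frac{m_1\,d\lambda}{\lambda+s}=-2\ln\frac{2+2s}{1+2s},\qquad\int\frac{m_2\,d\lambda}{\lambda+s}=\frac1{s^2}\ln\frac{(1+s)^2}{1+2s},
$$

and note that $m_3\,d\lambda$ becomes the uniform measure on $0<y<1$ for $\lambda=1-y^2/2$. With $R=\sqrt3\ln(2+\sqrt3)$, one obtains

$$
\begin{aligned}
(m_1,m_1)&=20\ln2-12\ln3,&(m_1,m_2)&=28\ln2-18\ln3,\\
(m_2,m_2)&=12\ln3-\tfrac{56}3\ln2,&(m_1,m_3)&=2\ln2-6\ln3+2R,\\
(m_3,m_3)&=-2\!\int_0^{\pi/4}\!\!d\theta\,\ln\frac{\sin3\theta}{4\sin\theta\cos^2\theta}=\tfrac23\mathsf C,\quad&(m_2,m_3)&=R-3\ln2+K .
\end{aligned}\tag{A.8}
$$

Adding the left column and twice the right column gives (2.7).

## B Action density at dimension six

Up to a total derivative, the flow equation implies $\partial_t(\frac14G^2)=-(D_\nu G_{\nu\mu})^2$. With (2.1), the tree-level $\mathcal O(t)$ term of $E$ is therefore $tg^4\langle V_8\rangle$.

For the $O_G$ term we use the background-field method [21]. We choose a background with $D_\nu F_{\nu\mu}=0$, which does not flow, and drop total derivatives. Let $\Omega_{\mu\nu}=[D_\mu,D_\nu]$ in the adjoint representation, and $\Delta_{\mu\nu}=D^2\delta_{\mu\nu}+2\Omega_{\mu\nu}$.

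The action has no term linear in the fluctuation. Its Hessian vanishes on gauge modes and equals $-\Delta$ on transverse modes. The latter have propagator $(-\Delta)^{-1}$ and flow with $e^{t\Delta}$. On gauge modes, $\Delta$ has the spectrum of the scalar operator $D^2$. The one-loop term is therefore

$$
\int d^4x\,E\big|_{\text{1-loop}}=\frac{g^2}2\Big[{\rm Tr}\,e^{2t\Delta}-{\rm Tr}\,e^{2tD^2}\Big]. \tag{B.1}
$$

For an operator $D^2+\mathcal E$, the heat trace has the expansion $(4\pi s)^{-2}\int d^4x\sum_ns^n\,{\rm tr}\,\mathsf a_n$. Up to total derivatives [22],

$$
\begin{aligned}
\mathsf a_2&=\tfrac12\mathcal E^2+\tfrac1{12}\Omega_{\mu\nu}^2,\\
\mathsf a_3&=\tfrac16\mathcal E^3+\tfrac1{12}\mathcal ED^2\mathcal E+\tfrac1{12}\mathcal E\Omega_{\mu\nu}^2-\tfrac1{60}(D_\mu\Omega_{\mu\nu})^2+\tfrac1{90}\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu}.
\end{aligned}\tag{B.2}
$$

Put $\mathcal T={\rm tr}\,\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu}=-\frac{N_c}2O_G$. In our background the Bianchi identity gives $D^2\Omega_{\mu\nu}=-2[\Omega_{\mu\rho},\Omega_{\rho\nu}]$. For $\mathcal E=2\Omega$ one then has ${\rm tr}\,\mathcal E^3=8\mathcal T$, ${\rm tr}\,\mathcal ED^2\mathcal E=-16\mathcal T$ and ${\rm tr}\,\mathcal E\Omega^2=0$.

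The $\mathcal E$-dependent terms of $\mathsf a_3$ thus cancel, and the vector minus the scalar contribution is $(4-1)\mathcal T/90$. Including the tree-level gluonic term, we find

$$
E=\frac{3(N_c^2-1)a}{32t^2}+\Big(1+\frac78N_ca\Big)\frac{g^2F^2}4-\frac{N_c\,a\,t}{240}\,O_G+\dots \tag{B.3}
$$

The first two terms reproduce the known leading $Y_1$ and the $\frac78C_A$ term of $Y_{FF}$ listed in ref. [3]. The third gives (2.8).

## C Flowed three-gluon condensate

### C.1 Unit operator

We absorb $g$ into the fields and use Lie-algebra notation, in which

$$
\partial_tG_{\mu\nu}=D^2G_{\mu\nu}+2[G_{\mu\rho},G_{\rho\nu}]. \tag{C.1}
$$

At order $g^4$ there are three contributions. They come from the three-gluon vertex of the action, the commutator in $G_{\mu\nu}$ at $t=0$, and the quadratic terms of (C.1).

Take momenta with $p_1+p_2+p_3=0$ and polarizations $e_i$. Define $F_i=p_ie_i^T-e_ip_i^T$ and $\mathcal D=p_1^2p_2^2-(p_1\cdot p_2)^2$. Since $F_i$ vanishes for $e_i\propto p_i$, we may use $\sum e_ie_i^T=1$. The three polarization sums are

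$$
\begin{aligned}
&\textstyle\sum{\rm tr}(F_1F_2F_3)\,e_2^TF_1e_3=-4\mathcal D,\\
&\textstyle\sum{\rm tr}\big[(e_1e_2^T-e_2e_1^T)F_1F_2\big]=6\,p_1\cdot p_2,\\
&\textstyle\sum{\rm tr}\big([F_1,F_2]F_1F_2\big)=-6\,p_1^2p_2^2 .
\end{aligned}\tag{C.2}
$$

They enter with factors $3$, $-3$ and $6$, respectively. The quadratic term inside $D^2G$ does not contribute, because ${\rm tr}(F_iF_1F_2)=0$ for $i=1,2$. Hence

$$
\begin{aligned}
\frac{\widetilde O_G^{\rm pert}}{g^4N_c(N_c^2-1)}=-\int_{p_1}\!\int_{p_2}\bigg\{&\frac{12\mathcal D+18(p_1\cdot p_2)p_3^2}{p_1^2p_2^2p_3^2}\,e^{-t(p_1^2+p_2^2+p_3^2)}\\
&+36\int_0^tds\,e^{-(t-s)p_3^2-(t+s)(p_1^2+p_2^2)}\bigg\}.
\end{aligned}\tag{C.3}
$$

The first line vanishes upon symmetrization, since $\sum_{\rm cyc}(p_1\cdot p_2)p_3^2=-2\mathcal D$. The second is Gaussian. With $x=1-s/t$, the right-hand side becomes

$$
-\frac{36}{(16\pi^2)^2t^3}\int_0^1\frac{dx}{(4-x^2)^2}=-\frac{3(4+3\ln3)}{8(16\pi^2)^2t^3}, \tag{C.4}
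$$

which gives the first term of (2.9).

### C.2 Gluon condensate

We return to canonically normalized fields and take a covariantly constant background. The fluctuation $b_\mu$ has covariance $\int_{2t}^\infty ds\,e^{s\Delta}$. To first order in $\Omega$, the relation $[D^2,D_\beta]=2\Omega_{\rho\beta}D_\rho$ gives

$$
\langle D_\alpha b_\mu\,D_\beta b_\nu\rangle=\int_{2t}^\infty\frac{ds}{16\pi^2s^2}\left[\frac{\delta_{\alpha\beta}\delta_{\mu\nu}}{2s}+\frac12\Omega_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\beta}\Omega_{\mu\nu}\right]. \tag{C.5}
$$

For $\delta G_{\mu\nu}=D_\mu b_\nu-D_\nu b_\mu$, the part of $\langle\delta G^b_{\nu\rho}\delta G^c_{\rho\mu}\rangle$ linear in $\Omega$ is then $-3\Omega^{bc}_{\nu\mu}/(32\pi^2t)$, where $\Omega^{bc}=gf^{bdc}F^d$.

Terms with two explicit background field strengths are of order $F^3$ by gauge covariance. The $F^2/t$ term is therefore

$$
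3g^3f^{abc}F^a_{\mu\nu}\langle\delta G^b_{\nu\rho}\delta G^c_{\rho\mu}\rangle=-\frac{9N_c\,g^4F^2}{32\pi^2t}=-\frac{9\pi^2N_c\,a}{2t}\,O_F , \tag{C.6}
$$

which is the second term of (2.9).
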